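\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\cal O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Gal}{\text{Gal}}
\newcommand{\Hom}{\text{Hom}}
\newcommand{\N}{\text{N}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\Qbar}{\overline{\Q}_p}

\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}
\newcommand{\mubold}{{\boldsymbol\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thesection.\arabic{theorem}} }{}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Filtered Galois groups of bounded nilpotency class do not
determine a $p$-adic field}
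\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $K$ be a $p$-adic field with absolute Galois group $G_K$.
In \cite{moch} Mochizuki showed that $K$ is determined by $G_K$
together with its ramification filtration, and in \cite{hyeon}
Hyeon showed that the maximal metabelian quotient of this filtered
group is enough.  In this paper we prove that no nilpotent quotient
of bounded class is enough, even if the abstract group $G_K$ is also
given.  For every prime $p$ and all $c,n\ge1$ we construct
nonisomorphic $p$-adic fields $K$, $L$ and an isomorphism
$G_K\cong G_L$ which respects the ramification filtrations of the
maximal quotients of class $c$ and preserves the Artin conductor of
every representation of dimension at most $n$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $K$ be a $p$-adic field, that is, a
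finite extension of $\Q_p$.  Examples of Yamagata \cite{yam} and of
Jarden and Ritter \cite{JR} show that the absolute Galois group
$G_K$ does not determine $K$.  The missing information is carried by
the upper ramification groups $G_K^x$: Mochizuki \cite{moch} proved
that an isomorphism $G_K\ra G_L$ which maps $G_K^x$ onto $G_L^x$ for
every $x$ is induced by an isomorphism of fields.  An equivalent
hypothesis is that the isomorphism preserves the Artin conductors of
all complex representations.

     Much of the filtered group $G_K$ can be discarded without
losing $K$.  Abrashkin \cite{abr} proved that the maximal pro-$p$
quotient of $G_K$ with its filtration determines $K$, and Hyeon
\cite{hyeon} proved the same for the maximal metabelian quotient.
These theorems leave open the case of the maximal nilpotent quotient
of a fixed class $c$.  The case $c=2$ is of particular interest.
Quotients of class 2 are the ones used in Bogomolov's program for
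reconstructing function fields, and Abrashkin's proof rests on a
description of ramification groups modulo triple commutators.  The
filtration on nilpotent quotients of $G_K$ has also been studied in
\cite{zink,abrM}.  For number fields, Koymans and Pagano \cite{KP}
showed that the maximal quotient of class 2 does not determine the
field, and asked whether arbitrarily large classes can be treated
\cite[Question~2]{KP}.

     In this paper we settle the local form of this problem for
every $p$ and every $c$.  (We do not address the question for number
fields.)  Let $k,c\ge1$, let $P_K$ be the wild inertia subgroup of
$G_K$, let $\Phi^k(P_K)$ be its $k$th iterated Frattini subgroup,
and let $D_K$ be the $(c+1)$st term of the lower central series of
$\Phi^k(P_K)$.  We construct explicit nonisomorphic fields $K$, $L$
for which there is an isomorphism $\alpha:G_K\ra G_L$ such that
\begin{equation} \nonumber
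\alpha(G_K^xD_K)=G_L^xD_L\qquad\text{for all }x\ge0
\end{equation}
(Theorem~\ref{main}).  It follows that the filtered Galois groups of
class $c$ of $K$ and $L$ are isomorphic, and so are those of
corresponding extensions of degree less than $p^{k+1}$
(Corollary~\ref{nilp}).  It also follows that for $n\ge p$ there are
fields of degree at most $(p^2n)^{16}$ which are not determined by
their absolute Galois group together with the conductors of all
representations of dimension at most $n$ (Corollary~\ref{cond}).

     Our approach is based on Deligne's theory of close local fields
\cite{del}, which compares the quotients $G_K/G_K^x$ for bounded
$x$.  In Section~2 we show that a bounded part of the filtration of
$G_K/D_K$ determines the rest.  Since an isomorphism of absolute
Galois groups must preserve the cyclotomic character, closeness
alone is not sufficient for our purpose.  In Section~3 we therefore
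construct close fields whose norm maps to $\Q_p$ agree, using
congruences which come from the Artin-Hasse exponential series.  In
Section~4 we use Tate duality to pass to the absolute Galois groups.
\\[\medskipamount]
{\bf \large Notation}
\\[\smallskipamount]
$v_p=$ valuation on $\Qbar$ with $v_p(p)=1$. \\
$K,L=$ finite extensions of $\Q_p$ in $\Qbar$. \\
$\OO_K$, $\M_K$, $e_K=$ ring of integers, maximal ideal, absolute
ramification index. \\
$U_K^i=1+\M_K^i$. \\
$G_K=\Gal(\Qbar/K)$, with wild inertia subgroup $P_K$. \\
$G(v)=$ image of $G_K^{ve_K}$ in a quotient $G$ of $G_K$, for real
$v\ge0$. \\
$\mubold_n=$ group of $n$th roots of unity;
$\mubold=\bigcup_j\mubold_{p^j}$. \\
$\chi_K:G_K\ra\Z_p^{\times}=$ cyclotomic character. \\
$C_1(B)=B$, $C_{i+1}(B)=[C_i(B),B]=$ lower central series of $B$. \\
$B^p=$ subgroup generated by the $p$th powers in a pro-$p$ group
$B$. \\
$\Phi(B)=B^p[B,B]$, $\Phi^0(B)=B$,
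$\Phi^{j+1}(B)=\Phi(\Phi^j(B))$. \\
Subgroups of profinite groups are closed, and homomorphisms and
cochains are continuous.

\section{Ramification in nilpotent extensions}

In this section we show that the ramification filtration of a
nilpotent extension is given by $p$th powers beyond a point which
depends only on the nilpotency class.  For a fixed $p$-adic Lie
extension the eventual behavior of the filtration was described by
Sen \cite{sen}, but we need a bound which does not involve the base
field.  The first lemma is well known, and is also the starting
point of Sen's argument.

\begin{lemma} \label{abelian}
Let $G$ be a quotient of $G_K$ and let $u>0$ be such that $G(u)$ is
abelian.  Then $G(v+1)=G(v)^p$ for all $v\ge u+1$.
\end{lemma}

\proof We may assume that $G=\Gal(M/K)$ is finite.  Let $F$ be the
fixed field of $G(u)$.  The Hasse-Herbrand function $\psi_{F/K}$ has
slope $e_F/e_K$ on $[ue_K,\infty)$, so for $v\ge u$ we have
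\begin{equation} \nonumber
\psi_{F/K}(ve_K)=\psi_{F/K}(ue_K)+(v-u)e_F.
\end{equation}
For such $v$ the group $G(v)$ is the upper ramification group of the
abelian extension $M/F$ with index $\psi_{F/K}(ve_K)$.  By class
field theory \cite[XV, \S2]{serre} it is the image of $U_F^i$, where
$i=\lceil\psi_{F/K}(ve_K)\rceil$.  Likewise $G(v+1)$ is the image of
$U_F^{i+e_F}$.  If $v\ge u+1$ then $i>e_F\ge e_F/(p-1)$, and hence
$(U_F^i)^p=U_F^{i+e_F}$. \qed

\begin{cor} \label{frat}
Let $G$ be a quotient of $G_K$, let $u>0$, and let $j\ge0$.  Then
$G(u+2j)\subset\Phi^j(G(u))$.
\end{cor}

\proof By applying Lemma~\ref{abelian} to $G/\Phi(G(u))$ with
$v=u+1$ we get the case $j=1$.  Since $\Phi$ preserves inclusions of
pro-$p$ groups, the general case follows by induction. \qed

\begin{prop} \label{periodic}
Let $G$ be a quotient of $G_K$, let $c\ge1$, and let $u>0$ be such
that $G(u)$ is nilpotent of class at most $c$.  Then
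$G(v+1)=G(v)^p$ for all $v\ge u+6c-5$.
\end{prop}

\proof We use induction on $c$.  The case $c=1$ is
Lemma~\ref{abelian}, so let $c\ge2$.  We claim that $G(m)/G(m+3)$ is
abelian for every real $m\ge u+6c-6$.

     To prove the claim we may assume that $G(m+3)=1$.  Set $A=G(m)$
and $B=G(u)$.  The inductive hypothesis for $G/C_c(B)$, used with
$v=m$, $m+1$, and $m+2$, shows that $a^{p^3}\in C_c(B)$ for every
$a\in A$.  Hence $a^{p^3}$ is central in $B$.  For $1\le i\le c$
define a subgroup of $B$ by
\begin{equation} \nonumber
B_i=\{b\in B:[a,b]\in C_{i+1}(B)\text{ for all }a\in A\}.
\end{equation}
Then $B_1=B$, and $B_c$ centralizes $A$.  Let $i<c$.  Since
$C_{i+1}(B)/C_{i+2}(B)$ is central in $B/C_{i+2}(B)$, the commutator
induces a bimultiplicative pairing
\begin{equation} \nonumber
A\times B_i\longrightarrow C_{i+1}(B)/C_{i+2}(B).
\end{equation}
Its right kernel is $B_{i+1}$, and its values are killed by $p^3$
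because $[a^{p^3},b]=1$.  Thus $B_i/B_{i+1}$ is abelian of exponent
dividing $p^3$, so $\Phi^3(B_i)\subset B_{i+1}$.  Using
Corollary~\ref{frat} we get
\begin{equation} \nonumber
A\subset G(u+6c-6)\subset\Phi^{3c-3}(B)\subset B_c.
\end{equation}
Therefore $A$ is abelian, which proves the claim.

     Now let $v\ge u+6c-5$.  By the claim we may apply
Lemma~\ref{abelian} to $G/G(v+2)$ with $u$ replaced by $v-1$.  This
gives $G(v+1)=G(v)^p\,G(v+2)$.  The same equation holds with $v$
replaced by $v+1,v+2,\dots$, so we have $G(v+1)=G(v)^p\,G(v+j)$ for
every integer $j\ge2$.  Since the groups $G(v+j)$ have trivial
intersection, it follows by compactness that $G(v+1)=G(v)^p$. \qed

\begin{cor} \label{tail}
Let $k,c\ge1$, set $D_K=C_{c+1}(\Phi^k(P_K))$, and let $G=G_K/D_K$.
Then $G(v)=G(v-1)^p$ for all $v\ge2k+6c-3$.
\end{cor}

\proof By Corollary~\ref{frat} we have
$G_K(2k+1)\subset\Phi^k(G_K(1))\subset\Phi^k(P_K)$.  Hence
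Proposition~\ref{periodic} applies with $u=2k+1$. \qed

\section{Two close fields}

In this section we construct nonisomorphic fields $K$, $L$ such that
$\OO_K/p^r\OO_K$ and $\OO_L/p^r\OO_L$ are isomorphic in a way which
is compatible with the norms to $\Q_p$.  Nonisomorphic fields with
isomorphic truncated valuation rings are well known (see for
instance \cite{vel}); it is the condition on norms which dictates
our choice of polynomials.

     Fix an integer $r\ge2$ and set $q=p^{r+1}$, $d=q^2$.  For
$0\le n\le r$ let $V_n\subset\Z[T]$ be the $\Z$-span of the
monomials $T^i$ such that $0<i<d$ and $p^{r-n}\mid i$.  Let $l\ge0$
satisfy $n+l\le r$.  Since $i+ld<(l+1)d\le p^ld$ for $i<d$, there is
a linear map
\begin{equation} \nonumber
\tau_l:V_n\longrightarrow V_{n+l},\qquad
\tau_l(T^i)=T^{(i+ld)/p^l}.
\end{equation}
Note that $\tau_0$ is the identity.  Set
$\delta_0=T^{d-q}-T^{(d-q)/p}\in V_0$, and for $1\le n\le r$ define
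$\delta_n\in V_n$ recursively by
\begin{equation} \label{rec}
\sum_{l=0}^n\,(-1)^l\tau_l(\delta_{n-l})=0.
\end{equation}
Let $\delta=\sum_{n=0}^rp^n\delta_n$ and
$\Delta(X)=X^d\delta(1/X)$.  Then $\Delta(X)\in X\Z[X]$ has degree
less than $d$, the coefficient of $X^q$ in $\Delta(X)$ is congruent
to 1 modulo $p$, and the derivative $\Delta'(X)$ is divisible by
$p^r$.  We define Eisenstein polynomials
\begin{align*}
f(X)&=X^d+pqX+p \\
g(X)&=X^d+pqX+p+q\Delta(X).
\end{align*}
Let $\pi_K$, $\pi_L$ be roots of $f$, $g$.  For the rest of this
section we set $K=\Q_p(\pi_K)$ and $L=\Q_p(\pi_L)$.  These fields
are totally ramified of degree $d$ over $\Q_p$.  Since $2r+1>r+2$ we
have
\begin{equation} \label{diff}
v_p(f'(\pi_K))=v_p(g'(\pi_L))=r+2.
\end{equation}

\begin{prop} \label{noniso}
The fields $K$ and $L$ are not isomorphic.
\end{prop}

\proof For $F=K$ or $L$ let $\lambda(F)$ be the maximum of
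$v_p(\sigma(\pi_F)/\pi_F-1)$ over the $\Q_p$-embeddings
$\sigma:F\ra\Qbar$ other than the inclusion.  Every uniformizer
generates $\OO_F$ over $\Z_p$, so $\lambda(F)$ does not depend on
the choice of uniformizer.  Hence it depends only on the isomorphism
class of $F$.  We show that $\lambda(K)\le1/q<\lambda(L)$.

     Suppose $\pi_K(1+x)$ is a root of $f$, with $x\not=0$ and
$v_p(x)>1/q$.  Then
\begin{equation} \label{root}
\sum_{n=1}^d\,\binom{d}{n}x^{n-1}=-pq\pi_K^{1-d}.
\end{equation}
We have $v_p(\binom{d}{n})=2r+2-v_p(n)$.  Hence if $v_p(n)\le r$
then the $n$th term of the sum has valuation at least $r+2$.  If
$v_p(n)=r+1+l$ with $l\ge0$ then $n\ge p^lq\ge(l+1)q$, so the $n$th
term has valuation at least
\begin{equation} \nonumber
r+1-l+\frac{(l+1)q-1}{q}=r+2-\frac1q.
\end{equation}
This is a contradiction, since the right side of (\ref{root}) has
the smaller valuation $r+1+1/d$.  Thus $\lambda(K)\le1/q$.

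     Write $p^{-1}g(\pi_L(1+X))=\sum_{n=1}^db_nX^n$.  By
(\ref{diff}) we have $v_p(b_1)=r+1+1/d$.  A term $a_iX^i$ of $g$
contributes $p^{-1}a_i\binom{i}{q}\pi_L^i$ to $b_q$.  This
contribution is 0 for $i<q$.  It has valuation $r+1/q$ for $i=q$, at
least $r+i/d$ for $q<i<d$, and $r+1$ for $i=d$.  Therefore
$v_p(b_q)=r+1/q$.  Up to sign, $b_q/b_1$ is the $(q-1)$st elementary
symmetric function of the reciprocals of the nonzero roots of
$\sum b_nX^n$.  It follows that
\begin{equation} \nonumber
(q-1)\lambda(L)\ge v_p(b_1)-v_p(b_q)=\frac{q-1}{q}+\frac1d,
\end{equation}
and hence that $\lambda(L)>1/q$. \qed

\begin{lemma} \label{image}
For $F=K$ and $F=L$ we have $\N_{F/\Q_p}(U_F^{rd})=1+d\Z_p$.
\end{lemma}

\proof By (\ref{diff}) the different of $F/\Q_p$ is $p^{r+2}\OO_F$.
Hence $\Tr_{F/\Q_p}(p^r\OO_F)=p^{2r+2}\Z_p=d\Z_p$.  Since $r\ge2$ we
have $U_F^{rd}=\exp(p^r\OO_F)$, and the lemma follows. \qed

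\begin{lemma} \label{norms}
Let $h(X)\in\Z_p[X]$ satisfy $h(0)\in\Z_p^{\times}$.  Then
\begin{equation} \nonumber
\N_{K/\Q_p}(h(\pi_K))\equiv\N_{L/\Q_p}(h(\pi_L))\pmod{d}.
\end{equation}
\end{lemma}

\proof We may assume that $h(0)=1$.  Write
$h(X)=\prod_j(1-\gamma_jX)$, with the $\gamma_j$ integral over
$\Z_p$, and for $\beta\in\Z[T]$ set
$S(\beta)=\sum_j\beta(\gamma_j)$.  We first recall a classical
congruence for power sums.  The Artin-Hasse exponential series
$E_p(X)=\exp(\sum_{m\ge0}X^{p^m}/p^m)$ lies in $1+X+X^2\Z_p[[X]]$
(see \cite[I, \S9]{FV}).  Hence there are $c_n\in\Z_p$ such that
$h(X)=\prod_{n\ge1}E_p(X^n)^{c_n}$.  By comparing logarithms we get
$S(T^i)=-\sum nc_n$, where the sum is over those $n$ such that $i/n$
is a nonnegative power of $p$.  Therefore
\begin{equation} \label{gauss}
S(T^{pi})\equiv S(T^i)\pmod{pi\Z_p}.
\end{equation}
It follows that $S(\delta_0)\equiv0\pmod{q}$, and that for
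$n+l\le r$ we have
\begin{equation} \label{shift}
S(T^{ld}\delta_n)\equiv S(\tau_l(\delta_n))\pmod{p^{r+1-n-l}}.
\end{equation}

     Let $f^*(T)=T^df(1/T)=1+pqT^{d-1}+pT^d$ and
$g^*(T)=T^dg(1/T)=f^*(T)+q\delta(T)$.  The two norms in the lemma
are the units $\prod_jf^*(\gamma_j)$ and $\prod_jg^*(\gamma_j)$.
Their ratio is
\begin{equation} \nonumber
\prod_j\left(1+q\,\frac{\delta(\gamma_j)}{f^*(\gamma_j)}\right)
\equiv1+q\sum_j\frac{\delta(\gamma_j)}{f^*(\gamma_j)}\pmod{q^2}.
\end{equation}
We have $f^*(\gamma_j)^{-1}\equiv\sum_{l=0}^r(-p)^l\gamma_j^{ld}
\pmod{q}$.  Hence by (\ref{shift}) we get
\begin{alignat*}{2}
\sum_j\frac{\delta(\gamma_j)}{f^*(\gamma_j)}
&\equiv\sum_{n+l\le r}(-1)^lp^{n+l}S(T^{ld}\delta_n)&&\pmod{q} \\
&\equiv\sum_{n+l\le r}(-1)^lp^{n+l}S(\tau_l(\delta_n))&&\pmod{q}.
\end{alignat*}
By (\ref{rec}) the last sum is equal to $S(\delta_0)$, which is
divisible by $q$.  Since $d=q^2$ this proves the lemma. \qed
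\medskip

     We now translate these congruences into Galois theory.  We use
the following theorem of Deligne \cite[\S3.5, Prop.\,3.6.1]{del}.
Let $n\ge1$ and let $\iota:\OO_K/\M_K^n\ra\OO_L/\M_L^n$ be a ring
isomorphism which carries the class of $\pi_K$ to the class of
$\pi_L$.  Then there is an isomorphism
$\theta_0:G_K/G_K^n\ra G_L/G_L^n$ which preserves the upper
ramification filtrations, and whose abelianization corresponds under
the reciprocity maps to the isomorphism
\begin{equation} \nonumber
K^{\times}/U_K^n\longrightarrow L^{\times}/U_L^n,\qquad
\pi_K^ju\longmapsto\pi_L^j\iota(u)\quad(u\in\OO_K^{\times}).
\end{equation}

\begin{prop} \label{close}
For $F=K$ and $F=L$ set $J_F=G_F(r)\cap\ker\chi_F$.  Then there is
an isomorphism $\theta:G_K/J_K\ra G_L/J_L$ such that
$\chi_L\circ\theta=\chi_K$ and $\theta(G_K(v)/J_K)=G_L(v)/J_L$ for
$0\le v\le r$.  Furthermore, for every $k\ge1$ there is
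$b\in\Phi^k(P_F)$ such that $v_p(\chi_F(b)-1)\le k+2$.
\end{prop}

\proof The rings $\OO_K/\M_K^{rd}$ and $\OO_L/\M_L^{rd}$ are both
identified with $\Z[X]/(p^r,X^d+p)$, with $\pi_K$ and $\pi_L$
corresponding to $X$.  Hence Deligne's theorem gives
$\theta_0:G_K/G_K(r)\ra G_L/G_L(r)$.  The composition of $\chi_F$
with the reciprocity map sends $x\in F^{\times}$ to $u^{-1}$, where
$\N_{F/\Q_p}(x)=p^ju$ with $u\in\Z_p^{\times}$.  Therefore by
Lemma~\ref{image} we have
\begin{equation} \label{chir}
\chi_F(G_F(r))=1+d\Z_p,
\end{equation}
so $\chi_F$ induces a character
$\overline{\chi}_F:G_F/G_F(r)\ra(\Z/d\Z)^{\times}$.  Since $\pi_K$
and $\pi_L$ have the same norm, it follows from Lemma~\ref{norms}
that $\overline{\chi}_L\circ\theta_0=\overline{\chi}_K$.  By
(\ref{chir}) the map $\sigma\mapsto(\sigma G_F(r),\chi_F(\sigma))$
identifies $G_F/J_F$ with
\begin{equation} \nonumber
\{(\gamma,z)\in G_F/G_F(r)\times\Z_p^{\times}:
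z\equiv\overline{\chi}_F(\gamma)\!\!\pmod{d}\}.
\end{equation}
Hence we may take $\theta(\gamma,z)=(\theta_0(\gamma),z)$.

     The norm of $1-\pi_F$ is $f(1)$ or $g(1)$, and so is congruent
to $1+p$ modulo $p^3$.  Thus there is $\sigma\in P_F$ such that
$\chi_F(\sigma)\equiv1+p\pmod{p^3}$.  Set $b=\sigma^{p^k}$.  Then
$b\in\Phi^k(P_F)$, and $v_p(\chi_F(b)-1)$ is equal to $k+1$ if $p>2$
and to $k+2$ if $p=2$. \qed

\section{Tate duality}

In this section we lift a quotient of $\theta$ to an isomorphism
from $G_K$ to $G_L$.  The lift is built one chief factor at a time.
The method is related to the successive approximations used to
classify Demushkin groups \cite{lab} and to characterize absolute
Galois groups of $p$-adic fields \cite{wing}.

     For the moment let $K$ and $L$ be arbitrary $p$-adic fields.
Let $A$ be a finite $G_K$-module of $p$-power order and set
$A^*=\Hom(A,\mubold)$.  By Tate duality \cite[(7.2.6)]{NSW} the cup
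product
\begin{equation} \nonumber
H^i(G_K,A^*)\times H^{2-i}(G_K,A)\longrightarrow
H^2(G_K,\mubold)\cong\Q_p/\Z_p
\end{equation}
is a perfect pairing of finite groups for $0\le i\le2$.

     Let $R$ be a normal subgroup of $G_L$ which is contained in
$\Phi^2(P_L)\cap\ker\chi_L$, and set $\Gamma=G_L/R$.  Then $\Gamma$
acts on $\mubold$ through $\chi_L$.  Let $\KK(\Gamma)$ denote the
kernel of the inflation map
$H^2(\Gamma,\mubold)\ra H^2(G_L,\mubold)$.  We say that a
homomorphism $\phi:G_K\ra\Gamma$ is {\em admissible} if $\phi$ is
onto, $\chi_L\circ\phi=\chi_K$, and
$\phi^*:H^2(\Gamma,\mubold)\ra H^2(G_K,\mubold)$ vanishes on
$\KK(\Gamma)$.

\begin{prop} \label{lift}
Every admissible homomorphism $\phi:G_K\ra G_L/R$ lifts to a
surjective homomorphism $G_K\ra G_L$.
\end{prop}

\proof Since $G_L$ has only countably many open subgroups and $R$ is
a pro-$p$ group, there is a chain
$R=R_0\supset R_1\supset\cdots$ of normal subgroups of $G_L$ with
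trivial intersection whose successive quotients are finite simple
${\mathbb F}_p[G_L]$-modules.  By passing to the inverse limit we
see that it suffices to lift $\phi$ to an admissible homomorphism
onto $\Gamma_1=G_L/R_1$.  Set $A=R/R_1$.  Since $A$ is simple, the
normal pro-$p$ subgroup $P_L$ acts trivially on $A$.  We let $G_K$
act on $A$ through $\phi$.

     Let $\epsilon\in H^2(\Gamma,A)$ be the class of the extension
$1\ra A\ra\Gamma_1\ra\Gamma\ra1$.  The inflation of $\epsilon$ to
$G_L$ is zero.  Since $\phi$ is onto, every $\ell\in H^0(G_K,A^*)$
is a $\Gamma$-homomorphism $A\ra\mubold$.  Hence
$\ell_*\epsilon\in\KK(\Gamma)$, so
$\ell\cup\phi^*\epsilon=\phi^*\ell_*\epsilon=0$.  By Tate duality we
get $\phi^*\epsilon=0$, which means that $\phi$ has a lift
$\phi_1:G_K\ra\Gamma_1$.  Every such lift is onto.  Indeed, its
image $H$ satisfies $HA=\Gamma_1$, so
$(H\cap(P_L/R_1))A=P_L/R_1$.  Since $A\subset\Phi(P_L/R_1)$ it
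follows that $H\supset P_L/R_1\supset A$.  It remains to choose the
lift so that it kills $\KK(\Gamma_1)$.

     Let $x\in H^2(\Gamma_1,\mubold)$, let
$1\ra\mubold\ra E\ra\Gamma_1\ra1$ be the corresponding extension,
and let $\tilde{A}$ be the inverse image of $A$ in $E$.  We claim
that $\tilde{A}$ is abelian.  Since $R\subset\ker\chi_L$, the group
$\mubold$ is central in $\tilde{A}$, and hence the commutators in
$\tilde{A}$ are central and killed by $p$.  Since $p$ divides
$\binom{p^2}{2}$, the map $y\mapsto y^{p^2}$ is a homomorphism
$\tilde{A}\ra\mubold$.  Its kernel $W$ is normal in $E$, and
$\tilde{A}=\mubold W$ because $\mubold$ is divisible.  Thus $W$ is a
central extension of $A$ by $\mubold_{p^2}$.  The group
$\Gamma_1=E/\mubold$ acts on $W$ by conjugation, and so $G_L$ acts
on $W$.  The subgroup $\Phi(P_L)$ acts trivially on both
$\mubold_{p^2}$ and $A$.  Hence it acts on $W$ through the
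elementary abelian $p$-group $\Hom(A,\mubold_{p^2})$, and therefore
$\Phi^2(P_L)$ acts trivially on $W$.  Since $R\subset\Phi^2(P_L)$ we
see that $\tilde{A}$ centralizes $W$, which proves the claim.

     It follows that $0\ra\mubold\ra\tilde{A}\ra A\ra0$ is an exact
sequence of $\Gamma$-modules, which we write additively.  Since
$\mubold$ is divisible there is an additive section
$s:A\ra\tilde{A}$.  The class of the cocycle
$\gamma\mapsto\gamma s\gamma^{-1}-s$ depends only on $x$, and by
taking Baer sums we see that this construction defines a
homomorphism
\begin{equation} \nonumber
\kappa:H^2(\Gamma_1,\mubold)\longrightarrow H^1(\Gamma,A^*).
\end{equation}
If $\kappa(x)=0$ then $s$ can be chosen to be $\Gamma$-equivariant.
In this case $s(A)$ is normal in $E$, and $x$ is the inflation of
the class $y\in H^2(\Gamma,\mubold)$ of $E/s(A)$.  If in addition
$x\in\KK(\Gamma_1)$ then $y\in\KK(\Gamma)$, so
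$\phi_1^*x=\phi^*y=0$.  Since $\phi$ is onto, $\phi^*$ is injective
on $H^1(\Gamma,A^*)$.  Hence the restriction of $\phi_1^*$ to
$\KK(\Gamma_1)$ factors through the subgroup
$\phi^*\kappa(\KK(\Gamma_1))$ of $H^1(G_K,A^*)$.  Therefore by Tate
duality there is a 1-cocycle $z:G_K\ra A$ such that
\begin{equation} \label{z}
\phi_1^*x+\phi^*\kappa(x)\cup z=0\qquad
\text{for all }x\in\KK(\Gamma_1).
\end{equation}

     Define a second lift of $\phi$ by
$\phi_2(\sigma)=z_{\sigma}\phi_1(\sigma)$.  Given $x$, $E$, $s$ as
above, choose a continuous map $e:G_K\ra E$ which lifts $\phi_1$.
Then $\phi_1^*x$ is represented by the cocycle
$e(\sigma)e(\tau)e(\sigma\tau)^{-1}$.  To compute $\phi_2^*x$ we
replace $e(\sigma)$ by $s(z_{\sigma})e(\sigma)$.  This adds
\begin{equation} \nonumber
s(z_{\sigma})+\sigma s(z_{\tau})-s(z_{\sigma\tau})
=(\sigma s\sigma^{-1}-s)(\sigma z_{\tau})
\end{equation}
to the cocycle.  Hence $\phi_2^*x=\phi_1^*x+\phi^*\kappa(x)\cup z$.
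It follows from (\ref{z}) that $\phi_2$ is admissible. \qed \medskip

     To verify admissibility we need a bound for the exponent of
$H^2(\Gamma,\mubold)$.  This comes from the standard fact that a
group acts trivially on its own cohomology.

\begin{lemma} \label{exponent}
Let $\Gamma$ be a profinite group which acts on $\mubold$ through a
character $\chi:\Gamma\ra\Z_p^{\times}$.  Let $B$ be a normal
subgroup of $\Gamma$ which is nilpotent of class at most $c$ and
contains an element $b$ such that $v_p(\chi(b)-1)\le a$.  Then
$H^2(\Gamma,\mubold)$ is killed by $p^t$, where
$t=a\binom{c+2}{2}$.
\end{lemma}

\proof Let $M$ be any discrete $p$-primary torsion module on which
$B$ acts through $\chi$.  We claim that $H^i(B,M)$ is killed by
$p^{an(i,c)}$, where $n(i,c)=\binom{c-1+i}{i}$.  If $c=1$ then $b$
is central in $B$, so $\chi(b)-1$ kills $H^i(B,M)$.  Let $c\ge2$ and
set $Z=C_c(B)$.  Then $Z$ is central in $B$ and $\chi(Z)=1$, so
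$B/Z$ acts on each $H^{i-j}(Z,M)$ through $\chi$.  By the
Hochschild-Serre spectral sequence, $H^i(B,M)$ has a filtration
whose quotients are subquotients of the groups
$H^j(B/Z,H^{i-j}(Z,M))$ for $0\le j\le i$.  Since
$\sum_{j=0}^in(j,c-1)=n(i,c)$, the claim follows by induction on
$c$.  We have $n(0,c)+n(1,c)+n(2,c)=\binom{c+2}{2}$, so the lemma
now follows from the spectral sequence for the normal subgroup $B$
of $\Gamma$. \qed \medskip

     We can now combine the results of the three sections.

\begin{theorem} \label{main}
Let $p$ be any prime, let $k,c\ge1$, and let $r$ be an integer such
that
\begin{equation} \nonumber
r\ge2k+6c-3+(k+2)(c+1)(c+2).
\end{equation}
Let $K$, $L$ be the totally ramified extensions of $\,\Q_p$ of
degree $p^{2r+2}$ defined in Section~3, and for $F=K,L$ set
$D_F=C_{c+1}(\Phi^k(P_F))$.  Then $K\not\cong L$, but there is an
isomorphism $\alpha:G_K\ra G_L$ such that $\alpha(D_K)=D_L$ and
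$\alpha(G_K^xD_K)=G_L^xD_L$ for all $x\ge0$.
\end{theorem}

\proof By Proposition~\ref{noniso} we have $K\not\cong L$.  Set
$w=2k+6c-3$ and $t=(k+2)\binom{c+2}{2}$.  Then $w\ge5$ and
$r\ge w+2t$.  For $F=K,L$ define
\begin{equation} \nonumber
R_F=D_F\cdot(G_F(w)\cap\ker\chi_F).
\end{equation}
We have $D_F\subset\Phi^{k+1}(P_F)\cap\ker\chi_F$, and by
Corollary~\ref{frat} we have $G_F(w)\subset\Phi^2(P_F)$.  Hence
$J_F\subset R_F\subset\Phi^2(P_F)\cap\ker\chi_F$.  Let $\theta$ be
the isomorphism given by Proposition~\ref{close}.  Since $P_F$ is
the closure of $\bigcup_{v>0}G_F(v)$, we see that $\theta$ maps
$P_K/J_K$ onto $P_L/J_L$.  Therefore it maps $D_KJ_K/J_K$ onto
$D_LJ_L/J_L$, and $R_K/J_K$ onto $R_L/J_L$.  Set $\Gamma=G_L/R_L$.
Then $\theta$ induces a surjection $\phi:G_K\ra\Gamma$ with kernel
$R_K$ such that $\chi_L\circ\phi=\chi_K$, $\phi(P_K)=P_L/R_L$, and
\begin{equation} \label{low}
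\phi(G_K(v)D_K)=G_L(v)D_L/R_L\qquad\text{for }0\le v\le w.
\end{equation}

     We claim that $\phi$ is admissible.  Let $x\in\KK(\Gamma)$.
The image of $\Phi^k(P_L)$ in $\Gamma$ is a normal subgroup of class
at most $c$.  Hence by Lemma~\ref{exponent} and the last statement
of Proposition~\ref{close} we have $p^tx=0$.  It follows that $x$ is
the image of some $y\in H^2(\Gamma,\mubold_{p^t})$.  The map
$H^2(G_L,\mubold_{p^t})\ra H^2(G_L,\mubold)$ is an inclusion of
subgroups of the Brauer group of $L$, so the inflation of $y$ to
$G_L$ is zero.  Let $1\ra\mubold_{p^t}\ra E\ra\Gamma\ra1$ be the
extension with class $y$.  Then the projection $G_L\ra\Gamma$ lifts
to a homomorphism $\eta:G_L\ra E$.

     We view $\chi_L$ as a character of $E$, and set
$B=\eta(G_L(w))$ and $M=B\cap\ker\chi_L$.  Since
$G_L(w)\cap\ker\chi_L\subset R_L$ we have $M\subset\mubold_{p^t}$.
The group $B/M\cong\chi_L(G_L(w))$ is infinite by (\ref{chir}), and
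is contained in $1+p^2\Z_p$ because $G_L(w)\subset\Phi^2(P_L)$.
Hence $B/M\cong\Z_p$.  Since $B$ is a pro-$p$ group we get
$B=M\rtimes Y$ with $Y\cong\Z_p$.  As $M$ is cyclic, $Y$ acts
trivially on each $M^{p^j}/M^{p^{j+1}}$, so by induction we have
$\Phi^j(B)\subset M^{p^j}\rtimes Y^{p^j}$.  Using
Corollary~\ref{frat} we get
\begin{equation} \nonumber
\eta(G_L(r))\subset\eta(\Phi^t(G_L(w)))=\Phi^t(B)\subset Y.
\end{equation}
Since $\chi_L$ is injective on $Y$ it follows that $\eta(J_L)=1$.
Therefore $\eta\circ\theta$ is defined, and gives a lift of $\phi$
to $E$.  Hence $\phi^*y=0$, so $\phi^*x=0$.  This proves the claim.

     By Proposition~\ref{lift} there is a surjection
$\alpha:G_K\ra G_L$ which lifts $\phi$.  The argument is symmetric
in $K$ and $L$, so there is also a surjection $\beta:G_L\ra G_K$.
The group $G_K$ has only finitely many open subgroups of each index,
so its surjective endomorphism $\beta\circ\alpha$ is injective.
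Thus $\alpha$ is an isomorphism, and $\alpha(R_K)=R_L$.  We have
$\alpha(P_K)R_L=P_L$ and $R_L\subset\Phi(P_L)$.  Hence
$\alpha(P_K)=P_L$, and therefore $\alpha(D_K)=D_L$.

     For $0\le v\le w$ the group $G_K(v)D_K$ contains $R_K$.  Hence
by (\ref{low}) we get
\begin{equation} \label{match}
\alpha(G_K(v)D_K)=G_L(v)D_L
\end{equation}
for these $v$.  If $v>w$ then by Corollary~\ref{tail} the image of
$G_F(v)$ in $G_F/D_F$ is generated by the $p$th powers in the image
of $G_F(v-1)$.  It follows by induction that (\ref{match}) holds for
all $v\ge0$.  Since $e_K=e_L$, this proves the theorem. \qed

\begin{cor} \label{nilp}
Let $K$, $L$, $\alpha$ be as in Theorem~\ref{main}.  Let $K'/K$ be
an extension of degree less than $p^{k+1}$ and let $L'$ be the fixed
field of $\alpha(G_{K'})$.  Then $\alpha$ induces an isomorphism
\begin{equation} \nonumber
G_{K'}/C_{c+1}(G_{K'})\cong G_{L'}/C_{c+1}(G_{L'})
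\end{equation}
which preserves the upper ramification filtrations.  In particular,
for every $p$ and $c$ the filtered group $G_K/C_{c+1}(G_K)$ fails in
general to determine $K$.
\end{cor}

\proof A subgroup of index $p^j$ in a pro-$p$ group $P$ is joined to
$P$ by a chain of $j$ steps of index $p$, and hence contains
$\Phi^j(P)$.  Therefore $\Phi^k(P_K)\subset G_{K'}$, so
$D_K\subset C_{c+1}(G_{K'})$.  For $x\ge0$ we have
\begin{equation} \nonumber
G_{K'}^{\psi_{K'/K}(x)}=G_{K'}\cap G_K^x,\qquad
\psi_{K'/K}(x)=\int_0^x[G_K^0:(G_{K'}\cap G_K^0)G_K^y]\,dy.
\end{equation}
It follows from Theorem~\ref{main} that $\psi_{K'/K}=\psi_{L'/L}$,
and that $\alpha$ maps $(G_{K'}\cap G_K^x)D_K=G_{K'}\cap G_K^xD_K$
onto $(G_{L'}\cap G_L^x)D_L$. \qed

\begin{cor} \label{cond}
Let $K$, $L$, $\alpha$ be as in Theorem~\ref{main}, and let $\rho$
be a complex representation of $G_L$ of dimension less than
$p^{k+1}$, or a subrepresentation of a tensor product of such
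representations.  Then $\rho$ and $\rho\circ\alpha$ have the same
Artin conductor.  In particular, for every $n\ge p$ there are
nonisomorphic $p$-adic fields of degree at most $(p^2n)^{16}$ and an
isomorphism between their absolute Galois groups which preserves the
conductors of all representations of dimension at most $n$.
\end{cor}

\proof Suppose $\dim\rho<p^{k+1}$.  Since $\rho(P_L)$ is a finite
$p$-group, each irreducible constituent of $\rho|_{P_L}$ is induced
from a one-dimensional character of a subgroup of index at most
$p^k$.  This subgroup contains the normal subgroup $\Phi^k(P_L)$, so
$\rho(\Phi^k(P_L))$ is abelian.  Hence $\rho(D_L)=1$, and this
property passes to tensor products and subrepresentations.  If $V$
is the space of $\rho$ then the Artin conductor of $\rho$ is
\begin{equation} \nonumber
\text{codim}\,V^{G_L^0}+\int_0^{\infty}\text{codim}\,V^{G_L^x}\,dx.
\end{equation}
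Thus the first statement follows from Theorem~\ref{main}.  For the
second we take $k=\lfloor\log_pn\rfloor$, $c=1$, and $r=8k+15$.  The
fields then have degree $p^{16k+32}\le(p^2n)^{16}$. \qed \medskip

\begin{remark}
The fields must be allowed to depend on $c$.  Suppose that for a
fixed pair $K$, $L$ the filtered groups $G_K/C_{c+1}(G_K)$ and
$G_L/C_{c+1}(G_L)$ are isomorphic for every $c$.  Their maximal
pro-$p$ quotients are finitely generated, so the sets of filtered
isomorphisms between these quotients form an inverse system of
nonempty compact spaces.  Hence the maximal pro-$p$ quotients of
$G_K$ and $G_L$ are isomorphic as filtered groups, and $K\cong L$ by
\cite[Th.\,A]{abr}.  Thus any two nonisomorphic $p$-adic fields are
distinguished in some finite class, while Corollary~\ref{nilp} shows
that this class cannot be bounded in terms of $p$.
\end{remark}

\end{document}
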